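\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{a4wide}

\def\ep{{\varepsilon}}
\def\R{\mathbb R}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theo}{\textbf{Theorem}}[section]
\newtheorem{lem}[theo]{\textbf{Lemma}}
\newtheorem{prop}[theo]{\textbf{Proposition}}
\newtheorem{cor}[theo]{\textbf{Corollary}}
\newtheorem{assumption}[theo]{\textbf{Assumption}}
\newtheorem{rem}[theo]{\textbf{Remark}}

\title{When slow diffusion and reactive growth invade the whole space in finite time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the porous medium equation with a source, $\partial_t u=\Delta(u^m)+u^\beta$ in $\R^N$, in the regime of global blow-up $1<\beta<m$. We prove, in every dimension and with no symmetry assumption, that all nontrivial nonnegative solutions vanishing at infinity blow up with one and the same self-similar profile. For compactly supported data, we locate the accelerating free boundary up to a bounded error, which is optimal. The proof uses shifts of the self-similar solution as barriers for the steepness of the solution, through a two-point maximum principle.
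\end{abstract}

\section{Introduction}\label{s:intro}

This paper deals with the {\it asymptotic behaviour at the blow-up time} of the nonnegative solutions $u(t,x)$ of
\begin{equation}\label{eq}
\partial_t u=\Delta(u^m)+u^\beta,\quad t>0,\ x\in\R^N,
\end{equation}
where $N\geq 1$ is arbitrary and
\begin{equation}\label{range}
1<\beta<m.
\end{equation}
In this regime every nontrivial solution blows up at a finite time $T$. A compactly supported solution keeps a compact support for $t<T$, but its free boundary accelerates and reaches infinity at time $T$. The model for this behaviour is the self-similar solution
\begin{equation}\label{self}
\frac{1}{(T-t)^{a}}\,\varphi\big(|x|(T-t)^{b}\big),\qquad a:=\frac1{\beta-1},\quad b:=\frac{m-\beta}{2(\beta-1)},
\end{equation}
whose profile is supported in a ball of some radius $z_0$ and solves
\begin{equation}\label{eq-profile}
\Delta(\varphi^m)+b\,y\cdot\nabla\varphi-a\varphi+\varphi^\beta=0,\quad y\in\R^N.
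\end{equation}
Whether \eqref{self} describes the blow-up of general solutions is a question which goes back to the monograph of Samarskii, Galaktionov, Kurdyumov and Mikhailov \cite[Chapter IV]{SGKM}. Our aim is to answer it positively. In particular we show that, whatever the compactly supported initial datum, the free boundary stays at a bounded distance from the sphere of radius $z_0(T-t)^{-b}$.

\medskip

Let us recall what is known on the blow-up profiles of \eqref{eq}, referring to \cite{SGKM} and \cite{Gal-Vaz-02} for the background in combustion theory and for further references.

$\bullet$ When $\beta>m\geq1$, blow-up typically occurs at isolated points. For $m=1$, the analysis of Giga and Kohn \cite{Gig-Koh-85} rests on a weighted energy in self-similar variables. For $m>1$ and $N=1$, self-similar behaviour was obtained by Galaktionov \cite{Gal-95}.

$\bullet$ When $\beta=m>1$, blow-up is regional. The drift term in \eqref{eq-profile} disappears and the rescaled equation has an energy. The asymptotic behaviour in $\R^N$ was described by Cort\'azar, del Pino and Elgueta \cite{CPE-98}, \cite{CPE-02}.

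$\bullet$ In the range \eqref{range}, the existence of a compactly supported radial profile, its uniqueness for $N=1$, and the absence of localization are classical \cite{SGKM}. The asymptotic analysis in \cite{SGKM} relies on counting intersections, a tool limited to one space variable, and it leaves open the uniqueness and the stability of the profile for $N\geq2$. More recently, for sources with a spatial weight, radial profiles were studied by phase space methods, see for instance \cite{ILS-24}, and blow-up rates and sets were studied in \cite{FIS-26}. To the best of our knowledge, no convergence result for general data is available when $N\geq 2$.

There are two obstacles. First, no Lyapunov functional is known for the rescaled equation in $\R^N$. Second, the profile is unstable, because a small perturbation changes $T$. Two self-similar solutions which enclose $u$ at some time therefore separate from each other, and give no information as $t\to T$.

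Our starting point is the work of Alfaro and Giletti \cite{Alf-Gil} on accelerating invasions with fast diffusion and an Allee effect. They trap the level sets by means of a self-similar solution of \eqref{eq}, with $N=1$ and $m<1$. To construct it, they observe that shifts of a monotone profile are sub or supersolutions, and they slide these shifts in order to compare slopes. We carry this idea over to \eqref{range}. Here the outward shifts of \eqref{self} are subsolutions lying {\it above} it, and the inward shifts are supersolutions lying {\it below} it, so that a direct comparison is useless. However, we prove that the defect of a shift, once divided by its time derivative, is {\it monotone in the radius}. As a result, the shifts are barriers for the {\it steepness} of $u$, which is insensitive to a change of the blow-up time.

Comparing the steepness of a solution with that of a family of exact solutions is classical in one variable, see \cite{Gal-book}. Our barriers are not solutions and $u$ is not radial, so we replace intersection counting by a two-point maximum principle, in the spirit of Kru\v{z}kov and of Andrews and Clutterbuck \cite{And-Clu-09}. Its boundary condition comes from the Aleksandrov reflection, as used for the porous medium equation in \cite{CVW-87}.

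\medskip

Our only hypothesis is the following.

\begin{assumption}[Initial datum]\label{ass}
The function $u_0:\R^N\to[0,+\infty)$ is continuous, is not identically zero, and tends to $0$ as $|x|\to+\infty$.
\end{assumption}

We denote by $u$ the maximal weak solution of \eqref{eq} starting from $u_0$, and by $T$ its existence time. We shall use the following classical facts, for which we refer to \cite{SGKM} and \cite{Vaz-book}. The function $u$ is continuous, bounded on $[0,t_1]\times\R^N$ for any $t_1<T$, and smooth where it is positive. If $T<+\infty$ then $\|u(t,\cdot)\|_\infty\to+\infty$ as $t\to T$. The comparison principle holds for bounded weak sub and supersolutions, in $\R^N$ as well as in half-spaces and annuli. If $u_0$ is compactly supported, then $\supp u(t,\cdot)$ grows continuously with $t$, so that
\begin{equation}\label{compact}
\{(t,x):\ 0\leq t\leq t_1,\ x\in\supp u(t,\cdot)\}\ \text{ is compact for any } t_1<T.
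\end{equation}
We also use the {\it equicontinuity theorem} of \cite{DiB-83}, \cite{Sac-83}: the solutions of \eqref{eq} on $[-1,0]\times\R^N$ which are bounded by a given constant share a modulus of continuity on $[-\frac12,0]\times\R^N$.

Let $\varphi$ and $z_0$ be given by Proposition \ref{prop:profile} below. They depend only on $N$, $m$ and $\beta$. We define
$$
U_\lambda(r):=\lambda^{\frac{2}{m-\beta}}\varphi\Big(\frac r\lambda\Big)\ \text{ for }\lambda>0,\qquad U_\lambda:=0\ \text{ for }\lambda\leq 0,\qquad \ell(t):=(T-t)^{-b}.
$$
The family $U_\lambda$ is nondecreasing in $\lambda$, and \eqref{self} is $U_{\ell(t)}(|x|)$. Thus the solution starting from $U_\lambda(|x|)$ blows up at time $\lambda^{-1/b}$. Since $u_0$ lies above a translate of this function when $\lambda>0$ is small, $T$ is indeed finite. We can now state our results.

\begin{theo}[Localization of the accelerating free boundary]\label{th:main}
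Let $N\geq1$ and $1<\beta<m$. Let $u_0$ satisfy Assumption \ref{ass} and be compactly supported. Then there are $C>0$ and $t_0<T$ such that
\begin{equation}\label{sandwich}
U_{\ell(t)-C}(|x|)\leq u(t,x)\leq U_{\ell(t)+C}(|x|),\quad\forall (t,x)\in[t_0,T)\times\R^N.
\end{equation}
In particular, for $t_0\leq t<T$,
$$
\big\{|x|<z_0(\ell(t)-C)\big\}\subset\{u(t,\cdot)>0\}\subset\big\{|x|<z_0(\ell(t)+C)\big\}.
$$
\end{theo}

\begin{theo}[Universality of the blow-up profile]\label{th:general}
Let $N\geq1$ and $1<\beta<m$. For any $u_0$ satisfying Assumption \ref{ass},
\begin{equation}\label{convergence}
\lim_{t\to T}\ \sup_{y\in\R^N}\Big|(T-t)^a\,u\big(t,\ell(t)y\big)-\varphi(|y|)\Big|=0.
\end{equation}
\end{theo}

Any solution of \eqref{eq-profile} generates a self-similar solution of \eqref{eq} with $T=1$, to which Theorem \ref{th:general} may be applied. This gives the following.

\begin{cor}[Uniqueness of the profile]
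The function $\varphi(|y|)$ is the only nontrivial, nonnegative and continuous weak solution of \eqref{eq-profile} which tends to $0$ at infinity.
\end{cor}

\begin{rem}
The constant $C$ in \eqref{sandwich} cannot be replaced by $o(1)$, as is seen by translating \eqref{self} in space. We do not address whether a suitable choice of the origin makes the error tend to zero. Also, some condition at infinity is needed in Theorem \ref{th:general}, since \eqref{convergence} fails for constant data.
\end{rem}

\medskip

The plan is the following. Section \ref{s:self} lists the properties of the profile that we need, and rewrites \eqref{eq} in terms of its shifts. Theorems \ref{th:main} and \ref{th:general} are proved in Section \ref{s:proof}. The profile is constructed in Section \ref{s:construction}, where we also prove the monotonicity property on which the whole argument relies.

\section{The self-similar solution and its shifts}\label{s:self}

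We work with the pressure $v:=\frac m{m-1}u^{m-1}$. Where it is positive, it solves
\begin{equation}\label{eq-pressure}
\partial_t v=(m-1)v\Delta v+|\nabla v|^2+g(v),
\end{equation}
with
$$
g(v):=m\Big(\frac{m-1}{m}v\Big)^{2-\frac2\nu},\qquad \nu:=\frac{2(m-1)}{m-\beta}=2+\frac1b>2.
$$
Notice that $g$ is of the class $C^1$ on $[0,+\infty)$ and that $g'(0)=0$. The next proposition is proved in Section~\ref{s:construction}.

\begin{prop}[The profile]\label{prop:profile}
There are $z_0>0$ and a continuous function $\varphi$ on $[0,+\infty)$, positive on $[0,z_0)$ and zero on $[z_0,+\infty)$, such that $\varphi(|y|)$ is a weak solution of \eqref{eq-profile}, smooth for $|y|<z_0$. Moreover, if we set
$$
P:=\frac m{m-1}\varphi^{m-1},\qquad K(z):=-\frac{P'(z)}z,
$$
then $K$ extends to a Lipschitz continuous and nonincreasing function on $[0,z_0]$, with $K(z_0)=b$.
\end{prop}

In the rest of this section, $c$ and $C$ are positive constants depending only on $N$, $m$ and $\beta$. Since $K\geq b$, we have on $[0,z_0]$ that
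\begin{equation}\label{P-E}
P(z)\geq c(z_0-z),\qquad E:=\nu P-zP'=\nu P+z^2K\geq c.
\end{equation}
The equation for the profile reads
\begin{equation}\label{eq-P}
bE=(m-1)P\Big(P''+\frac{N-1}zP'\Big)+(P')^2+g(P).
\end{equation}
It shows that $PP''$, and thus $PE'$, is Lipschitz continuous on $[0,z_0]$ and vanishes at $z_0$.

The defect of a shift will be measured by the Lipschitz continuous function
$$
\Gamma:=\frac{2(m-1)PK}{E}=\frac{2(m-1)}{\nu/K+z^2/P}.
$$
Clearly $cP\leq\Gamma\leq CP$. Because $K$ is nonincreasing,
$$
-\Gamma'\geq\frac{\Gamma^2}{2(m-1)}\Big(\frac{z^2}P\Big)'=\frac{\Gamma^2}{2(m-1)P^2}\,z\,(2P+z^2K)\geq cz.
$$
We thus have
\begin{equation}\label{Gamma}
cP\leq\Gamma\leq CP,\qquad \Gamma(z)-\Gamma(\bar z)\geq c(\bar z^2-z^2)\quad\text{ for } 0\leq z\leq\bar z\leq z_0.
\end{equation}

\medskip

\noindent{\bf The scale of a point.} The pressure of $U_\lambda$ is $V_\lambda(\rho):=\lambda^\nu P(\rho/\lambda)$. For $\rho\geq0$ and $v\geq0$, we let $\Lambda(\rho,v)$ be the unique $\lambda\geq\rho/z_0$ such that $V_\lambda(\rho)=v$. In particular $\Lambda(\rho,0)=\rho/z_0$ and $\Lambda(0,v)=(v/P(0))^{1/\nu}$. The function $\Lambda$ is continuous and, with $z=\rho/\Lambda$,
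\begin{equation}\label{Lambda}
\partial_v\Lambda=\frac{\Lambda^{1-\nu}}{E(z)}>0,\qquad 0\leq\partial_\rho\Lambda=\frac{zK(z)}{E(z)}\leq C.
\end{equation}
Notice that $\Lambda(\rho,v)\leq\lambda$ implies $v\leq V_\lambda(\rho)$, and that $\Lambda(\rho,v)\geq\lambda$ implies $v\geq V_\lambda(\rho)$.

\medskip

\noindent{\bf The equation seen from a shifted profile.} Let $k\in\R$ be a shift. For $x\neq0$ such that $\rho:=|x|-k\geq0$, we set
\begin{equation}\label{def-xi}
\xi(t,x):=\Lambda\big(\rho,v(t,x)\big)^2,\qquad z:=\frac{\rho}{\sqrt\xi}\in[0,z_0].
\end{equation}
Thus $v=W(\xi,\rho)$, where $W(\xi,\rho):=\xi^{\nu/2}P(\rho/\sqrt\xi)$ satisfies
$$
\partial_\xi W=\tfrac12\,\xi^{\frac{\nu-2}2}E(z),\qquad \partial_\rho W=\xi^{\frac{\nu-1}2}P'(z).
$$
Let $\partial_r$ denote the radial derivative. At a point where $v>0$ and where $\nabla\xi$ is parallel to $x$, we have $|\nabla v|^2=(\partial_\xi W\,\partial_r\xi+\partial_\rho W)^2$ and
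$$
\Delta v=\partial_\xi W\Delta\xi+\partial_{\xi\xi}W(\partial_r\xi)^2+2\partial_{\xi\rho}W\,\partial_r\xi+\partial_{\rho\rho}W+\frac{N-1}{\rho}\partial_\rho W+(N-1)\frac{k}{|x|}\,\xi^{\frac{\nu-2}2}K(z).
$$
We insert this in \eqref{eq-pressure}, use \eqref{eq-P} and divide by $\partial_\xi W$. We find that, at such a point,
\begin{equation}\label{eq-xi}
\partial_t\xi=\mathcal F_k[\xi]:=(m-1)\xi^{\frac\nu2}P(z)\Delta\xi+H(\xi,\rho,\partial_r\xi)+(N-1)\frac k{|x|}\,\xi^{\frac\nu2}\Gamma(z),
\end{equation}
where
$$
H(\xi,\rho,p):=2b\,\xi^{\frac\nu2}+\xi^{\frac{\nu-1}2}B(z)\,p+\xi^{\frac{\nu-2}2}Q(z)\,p^2,
$$
$$
B:=2(m-1)\frac{PE'}E+2P',\qquad Q:=\frac{m-1}2\Big((\nu-2)P-z\frac{PE'}E\Big)+\frac E2.
$$
The functions $B$ and $Q$ are Lipschitz continuous on $[0,z_0]$, and $B(0)=0$. Since $P$ is smooth and even near the origin, \eqref{eq-xi} also holds when $\rho=0$. The shift appears only in the last term of \eqref{eq-xi}.

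\medskip

\noindent{\bf The free boundary.} We need no regularity of the free boundary, because \eqref{eq-xi} holds there in a viscosity sense. The argument is of the type introduced in \cite{Caf-Vaz-99}.

\begin{lem}[Touching by radial functions]\label{lem:touch}
Let $\xi$ be as in \eqref{def-xi}, let $0<t_*<T$ and $|x_*|>\max(k,0)$. Let $\chi=\chi(t,|x|)$ be smooth and positive, with $\chi=\xi$ and $z_0|\partial_r\chi|<2\sqrt\chi$ at $(t_*,x_*)$. For some $\delta>0$, let $\mathcal C$ be the set where $t_*-\delta\leq t\leq t_*$ and $\big||x|-|x_*|\big|\leq\delta$.
\begin{itemize}
\item[$(i)$] If $x_*\in\supp u(t_*,\cdot)$ and $\xi\leq\chi$ in $\mathcal C\cap\{u>0\}$, then $\partial_t\chi\leq\mathcal F_k[\chi]$ at $(t_*,x_*)$.
\item[$(ii)$] If $\xi\geq\chi$ in $\mathcal C$, then $\partial_t\chi\geq\mathcal F_k[\chi]$ at $(t_*,x_*)$.
\end{itemize}
\end{lem}

\begin{proof}
If $u(t_*,x_*)>0$, this follows from \eqref{eq-xi}. Assume that $u(t_*,x_*)=0$, so that $z=z_0$ at this point. We extend $P$ linearly beyond $z_0$, and consider the $C^1$ function $\psi:=W(\chi,\rho)$. In $\mathcal C$ we have $v\leq\psi_+$ in case $(i)$, and $v\geq\psi_+$ in case $(ii)$. At $(t_*,x_*)$ we have $\psi=0$, $\partial_r\psi<0$ and, since $P$, $PE'$ and $\Gamma$ vanish at $z_0$,
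$$
\partial_t\psi-(\partial_r\psi)^2=\partial_\xi W\,\big(\partial_t\chi-\mathcal F_k[\chi]\big).
$$
In the variables $t':=t-t_*\leq0$ and $r':=|x|-|x_*|$, write $\psi=p(qt'-r')+o(|t'|+|r'|)$ with $p>0$. We have to show that $q\leq p$ in case $(i)$, and that $q\geq p$ in case $(ii)$.

Suppose that $q>p$ in case $(i)$. Pick $p<p_1<q_1<q$ and set $\theta:=p_1(q_1t'-r')$. Then
$$
\theta-\psi=(p_1-p)(qt'-r')+p_1(q-q_1)|t'|+o(|t'|+|r'|).
$$
After reducing $\delta$, we thus have $\theta>\psi$ at those points of the parabolic boundary of $\mathcal C$ where $\psi\geq0$. Hence $v\leq(\theta-\ep)_+$ on this boundary for a small $\ep>0$. Where $\theta>\ep$, inserting $\theta-\ep$ in \eqref{eq-pressure} leaves the residual $p_1(q_1-p_1)+O(\delta)>0$. The density associated with $(\theta-\ep)_+$ is continuous and its $m$-th power is $C^1$, so it is a weak supersolution in $\mathcal C$. By comparison, $u(t_*,\cdot)$ vanishes near $x_*$, a contradiction.

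Suppose that $q<p$ in case $(ii)$. Pick $\max(q,0)<q_1<p_1<p$ and define $\theta$ as above. Now
$$
\psi-\theta=(p-p_1)(q_1t'-r')+p(q_1-q)|t'|+o(|t'|+|r'|).
$$
For $\delta$ and then $\ep$ small, $(\theta+\ep)_+$ is therefore the pressure of a subsolution in $\mathcal C$, and it lies below $v$ on the parabolic boundary. This gives $v(t_*,x_*)\geq\ep$, a contradiction.
\end{proof}

\section{Proof of the main results}\label{s:proof}

Notice that \eqref{eq} is invariant under the scaling $u\mapsto\tau^au(\tau t,\tau^{-b}x)$, which maps $U_\lambda$ to $U_{\tau^b\lambda}$. We denote by $B_r$ the open ball of radius $r$ centered at the origin.

\subsection{Rough estimates}\label{ss:rough}

We begin with the blow-up rate. We include the short proof for completeness.

\begin{lem}[Blow-up rate]\label{lem:rate}
Under Assumption \ref{ass}, there is $C_0>0$ such that
$$
a^a(T-t)^{-a}\leq\|u(t,\cdot)\|_\infty\leq C_0(T-t)^{-a},\quad\forall t\in[0,T).
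$$
\end{lem}

\begin{proof}
The lower bound follows by comparison with spatially constant solutions. Let $t$ be close to $T$, and let $\mu$ be the supremum of $u$ on $[0,t]\times\R^N$. Choose $t'\leq t$ and $x'$ with $u(t',x')\geq\mu/2$. As $t\to T$ we have $\mu\to+\infty$ and $t'\to T$. Hence
$$
\tilde u(s,y):=\mu^{-1}u\big(t'+\mu^{1-\beta}s,\ x'+\mu^{\frac{m-\beta}2}y\big)
$$
is a solution on $[-1,0]\times\R^N$, with $\tilde u\leq1$ and $\tilde u(0,0)\geq\frac12$. By equicontinuity, $\tilde u(0,y)\geq U_\lambda(|y|)$ for some $\lambda=\lambda(N,m,\beta)>0$. Thus $\tilde u$ blows up no later than $\lambda^{-1/b}$, which gives $\mu^{\beta-1}(T-t)\leq\mu^{\beta-1}(T-t')\leq\lambda^{-1/b}$.
\end{proof}

From now on and until the end of subsection \ref{ss:end}, we assume that $\supp u_0\subset B_R$. If a half-space contains $B_R$ then, by comparison, $u$ lies above its own reflection in this half-space. Applying this to the perpendicular bisector of two points, we get
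\begin{equation}\label{alek1}
u(t,y)\leq u(t,x)\quad\text{ whenever } |y|\geq|x|+2R,
\end{equation}
and
\begin{equation}\label{alek2}
u(t,\cdot)\ \text{ is nonincreasing along each ray from the origin, outside } B_R.
\end{equation}
In particular the maximum of $u(t,\cdot)$ is reached at some $x_t\in\overline{B_R}$.

\begin{lem}[Flatness near the origin]\label{lem:core}
For any $r_1\geq R$, there are $t_0\in(0,T)$ and $C_1>0$ such that
$$
v>0\quad\text{ and }\quad|\nabla v|\leq C_1v^{1-\frac2\nu}\quad\text{ in }[t_0,T)\times\overline{B_{r_1}}.
$$
They depend only on $r_1$, $T$, $C_0$, $N$, $m$ and $\beta$.
\end{lem}

\begin{proof}
For $t\geq T/2$ and $\tau:=T-t$, consider $\tilde u(s,y):=\tau^au(t+\tau s,x_t+\tau^{-b}y)$ on $[-1,0]\times\R^N$. By Lemma \ref{lem:rate}, $\tilde u\leq C_0$ and $\tilde u(0,0)\geq a^a$. By equicontinuity, $\tilde u\geq a^a/2$ in a backward cylinder of fixed size at the origin. The equation is uniformly parabolic there, and interior estimates bound the second derivatives of $\tilde u$ in a smaller cylinder. Scaling back,
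$$
v(t,x)\geq c\,\ell(t)^\nu,\qquad|D^2v(t,x)|\leq C\ell(t)^{\nu-2},\qquad\text{ for }|x-x_t|\leq c\,\ell(t).
$$
This ball contains $\overline{B_{r_1}}$ when $t$ is close to $T$. Since $\nabla v(t,x_t)=0$, we get $|\nabla v|\leq2Cr_1\ell(t)^{\nu-2}$ in $\overline{B_{r_1}}$, and the lemma follows.
\end{proof}

\subsection{Two-sided bounds on the steepness}\label{ss:steep}

For a radial function, being steeper than all the profiles shifted outwards by $S$ means that $\Lambda(r-S,v)$ is nonincreasing in $r$ on the support. Being less steep than all the profiles shifted inwards means that $\Lambda(r+S,v)$ is nondecreasing. We prove a version of both properties which leaves room for the lack of symmetry. The sign $\sigma=+1$ stands for the first one, and $\sigma=-1$ for the second one.

Let $A\geq0$ and $\kappa\in(0,\frac12)$ be constants depending only on $N$, $m$ and $\beta$, to be fixed in the proof below. We set
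$$
h:=3R,\qquad r_1:=\frac{(A+1)h}\kappa,
$$
and take $t_0$ and $C_1$ from Lemma \ref{lem:core}. Next we select a shift $S\geq r_1$ so large that
\begin{equation}\label{S1}
\supp u(t_0,\cdot)\subset B_S,\qquad bS\geq C_1P(0)^{1-\frac2\nu},
\end{equation}
and
\begin{equation}\label{S2}
\Lambda\big(\rho,\|v(t_0,\cdot)\|_\infty\big)\leq\frac{\rho+R}{z_0},\quad\forall\rho\geq S.
\end{equation}
This last requirement can be met because \eqref{P-E} gives $v\geq c\Lambda^{\nu-1}(z_0\Lambda-\rho)$, while $\Lambda\geq\rho/z_0$.

Given $\sigma=\pm1$ and two points $x$, $y$, we write
$$
s:=|x|,\qquad\bar s:=|y|-\sigma h,\qquad\rho:=s-\sigma S,\qquad\bar\rho:=\bar s-\sigma S,
$$
and
$$
\xi(t,x):=\Lambda\big(\rho,v(t,x)\big)^2,\qquad\bar\xi(t,y):=\Lambda\big(\bar\rho,v(t,y)\big)^2,\qquad w(s,\bar s):=Ah\,\frac{\bar\rho^2-\rho^2}{\bar s}.
$$
Thus $\xi$ and $\bar\xi$ correspond to the shifts $k=\sigma S$ and $k=\sigma(S+h)$. Last, we define
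\begin{align*}
\mathcal D_{+1}&:=\{(t,x,y):\ t_0\leq t<T,\ S\leq s\leq\bar s,\ y\in\supp u(t,\cdot)\},\\
\mathcal D_{-1}&:=\{(t,x,y):\ t_0\leq t<T,\ r_1\leq s\leq\bar s\}.
\end{align*}

\begin{prop}[A two-point estimate]\label{prop:two}
One can choose $A$ and $\kappa$ so that, for both signs $\sigma$,
$$
\Psi:=\sigma(\bar\xi-\xi)-w\leq0\quad\text{ in }\mathcal D_\sigma.
$$
\end{prop}

\begin{proof}
In this proof $c$ and $C$ depend only on $N$, $m$ and $\beta$, and in particular not on $A$ or $\kappa$. We require from the start that $4\kappa z_0^2\leq1$ and $2\kappa N\leq1$.

\medskip

\noindent{\bf The diagonal and the initial time.} If $s=\bar s$ then $\rho=\bar\rho$, $w=0$ and $|y|=|x|+\sigma h$, so that $\Psi\leq0$ by \eqref{alek1}.

Let now $t=t_0$. By \eqref{S1}, $\mathcal D_{+1}$ contains no point at this time. Let $\sigma=-1$. If $\bar s-s\leq R$ then $|x|\geq|y|+2R$, so that $v(t_0,x)\leq v(t_0,y)$ and $\xi\leq\bar\xi$. If $\bar s-s>R$ then \eqref{S2} gives $\sqrt\xi\leq\bar\rho/z_0\leq\sqrt{\bar\xi}$. In both cases $\Psi\leq0$.

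\medskip

\noindent{\bf The contact point.} Assume by contradiction that, for some $t_1<T$, the set $\mathcal N$ of the points of $\mathcal D_\sigma$ where $t\leq t_1$ and $\Psi>0$ is not empty.

If $\sigma=+1$, then $\mathcal D_{+1}\cap\{t\leq t_1\}$ is compact by \eqref{compact}. On this set $v(t,x)>0$, by \eqref{alek1} and $h>2R$. Moreover $\bar\xi>\xi$ on $\mathcal N$. If $\sigma=-1$, then on $\mathcal N$ we have $\sqrt\xi>\sqrt{\bar\xi}\geq\bar\rho/z_0\geq\rho/z_0\geq S/z_0$. This forces $v(t,x)>0$, so that $x$, and then $y$, are bounded. Thus, in both cases, $\mathcal N$ is bounded, $v(t,x)>0$ on $\mathcal N$, and $\bar\xi$ lies between two positive constants on $\mathcal N$.

Let $\eta(t):=\eta_0e^{Mt}$, where $M$ is large and will be fixed at the end. Given $M$, we take $\eta_0>0$ so small that $\eta\leq\bar\xi/4$ on $\mathcal N$, and that $\Psi\geq\eta$ somewhere in $\mathcal N$. There is a first time $t_*\in(t_0,t_1]$ at which $\Psi\geq\eta$ at some point $(t_*,x,y)\in\mathcal D_\sigma$, and there $s<\bar s$. Any point of $\mathcal D_\sigma$ with $t=t_*$ and $s<\bar s$ is a limit of points of $\mathcal D_\sigma$ with $t<t_*$. Hence $\Psi\leq\eta$ up to time $t_*$, with equality at $(t_*,x,y)$. From now on everything is evaluated at this point.

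We claim that
\begin{equation}\label{inner}
\nabla_x\Psi=0,\qquad\Delta_x\Psi\leq0.
\end{equation}
Since $v(t_*,x)>0$, this is clear unless $x$ lies on the inner sphere, namely $s=S$ for $\sigma=+1$, or $s=r_1$ for $\sigma=-1$. By \eqref{Lambda}, $\partial_r\xi$ has the sign of
$$
\partial_rv+\rho\,\xi^{\frac{\nu-2}2}K(z).
$$
On the inner sphere, this is nonpositive for $\sigma=+1$, by $\rho=0$ and \eqref{alek2}. It is nonnegative for $\sigma=-1$, by Lemma \ref{lem:core}, \eqref{S1}, and the bounds $\rho\geq S$, $K\geq b$, $\xi^{\nu/2}\geq v/P(0)$. Since $\partial_sw\leq0$, the radial derivative of $\Psi$ with respect to $x$ is nonnegative there. At a maximum it must then vanish, and the second radial derivative must be nonpositive. The tangential directions are unconstrained, and \eqref{inner} follows.

By \eqref{inner}, $\nabla\xi$ is parallel to $x$, so that \eqref{eq-xi} holds at $(t_*,x)$, and
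$$
\partial_r\xi=p:=-\sigma\partial_sw,\qquad-\sigma\Delta\xi\leq\Delta_xw.
$$
We now freeze $x$. The function $\bar\xi$ is touched at $(t_*,y)$ by
$$
\chi(t,|y'|):=\xi(t,x)+\sigma\big(w(s,|y'|-\sigma h)+\eta(t)\big),
$$
from above if $\sigma=+1$ and from below if $\sigma=-1$. Its radial derivative is $\bar p:=\sigma\partial_{\bar s}w$. We compute
\begin{equation}\label{dw}
\partial_sw=-\frac{2Ah\rho}{\bar s},\qquad\partial_{\bar s}w=\frac{2Ah\bar\rho-w}{\bar s},\qquad\partial_{ss}w+\partial_{\bar s\bar s}w=-\frac{2\,\partial_{\bar s}w}{\bar s}.
\end{equation}
Since $\bar\rho-\rho=\bar s-s\leq\bar s$, we have $w\leq2Ah\bar\rho$. Using also $Ah\leq\kappa r_1$ and $\bar s\geq s\geq r_1$, we get
\begin{equation}\label{small}
0\leq w\leq\kappa\bar\rho^2\leq\frac{\bar\xi}4,\qquad\partial_{\bar s}w\geq0,\qquad|p|,|\bar p|\leq2\kappa\bar\rho,\qquad\frac\rho s,\ \frac{\bar\rho}{\bar s}\leq\frac{2S}{r_1}.
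\end{equation}
In particular $z_0|\bar p|<2\sqrt{\bar\xi}$, and Lemma \ref{lem:touch} applies. Combining it with \eqref{eq-xi} at $(t_*,x)$, we obtain
\begin{equation}\label{key}
M\eta\leq(m-1)I_1+I_2+(N-1)I_3,
\end{equation}
where, with $z=\rho/\sqrt\xi$ and $\bar z=\bar\rho/\sqrt{\bar\xi}$,
\begin{align*}
I_1&:=\bar\xi^{\frac\nu2}P(\bar z)\Delta_yw+\xi^{\frac\nu2}P(z)\Delta_xw,\\
I_2&:=\big|H(\bar\xi,\bar\rho,\bar p)-H(\xi,\rho,p)\big|,\\
I_3&:=\frac{S+h}{|y|}\,\bar\xi^{\frac\nu2}\Gamma(\bar z)-\frac Ss\,\xi^{\frac\nu2}\Gamma(z).
\end{align*}
We are going to prove that
\begin{equation}\label{goal}
(m-1)I_1+I_2+(N-1)I_3\leq C\frac S{r_1}\,\bar\xi^{\frac{\nu-2}2}\eta.
\end{equation}
Since $\bar\xi$ is bounded on $\mathcal N$, this contradicts \eqref{key} for $M$ large, and ends the proof.

If all lengths, as well as $p$ and $\bar p$, have degree one, and $\xi$, $\bar\xi$, $w$, $\eta$ have degree two, then both sides of \eqref{goal} are homogeneous of degree $\nu$. We may thus assume that $\bar\xi=1$. Then
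$$
0\leq\rho<\bar\rho=\bar z\leq z_0,\qquad|\xi-1|=w+\eta\leq\tfrac12,\qquad|z-\rho|\leq C(w+\eta).
$$
We introduce the nonnegative quantities
$$
\omega:=S\,\frac{\bar\rho^2-\rho^2}{\bar s},\qquad\gamma:=S\Big(\frac1s-\frac1{\bar s}\Big),\qquad\mathcal E:=\frac S{r_1}(w+\eta),
$$
and notice that
\begin{equation}\label{err}
w+\eta\leq\mathcal E\leq\kappa\,\omega+\frac S{r_1}\eta.
\end{equation}

\medskip

\noindent{\bf The first order terms.} Since $B$ and $Q$ are Lipschitz continuous and $B(0)=0$, we infer from \eqref{small} that
$$
I_2\leq C(w+\eta)+C(\bar\rho-\rho)|p|+C\bar\rho\,|\bar p-p|.
$$
By \eqref{dw}, we have $(\bar\rho-\rho)|p|\leq w$ and
$$
\bar\rho\,|\bar p-p|=\frac{\bar\rho}{\bar s}\,\big|2Ah(\bar\rho-\rho)-w\big|\leq2w+\frac{2S}{r_1}w.
$$
Hence
\begin{equation}\label{I2}
I_2\leq C\mathcal E.
\end{equation}
If $N=1$ we take $A=0$. Then $w\equiv0$, $I_1=0$, and \eqref{goal} follows from \eqref{I2}. We assume from now on that $N\geq2$.

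\medskip

\noindent{\bf The terms due to the shifts.} Replacing $\xi^{\nu/2}\Gamma(z)$ by $\Gamma(\rho)$ in $I_3$ costs at most $C\mathcal E$. Also, since $|y|=\bar s+\sigma h\geq\bar s/2$,
$$
\frac{S+h}{|y|}-\frac S{\bar s}=\frac{h\bar\rho}{\bar s\,|y|}\leq\frac{2h\bar\rho}{\bar s^2}.
$$
Therefore
$$
I_3\leq\frac{2h\bar\rho}{\bar s^2}\Gamma(\bar\rho)-\frac S{\bar s}\big(\Gamma(\rho)-\Gamma(\bar\rho)\big)-\gamma\,\Gamma(\rho)+C\mathcal E.
$$
This is where the monotonicity of $\Gamma$ is used. By \eqref{Gamma},
\begin{equation}\label{I3}
I_3\leq P(\bar\rho)\Big(C\frac{h\bar\rho}{\bar s^2}-c\gamma\Big)-c\,\omega+C\mathcal E.
\end{equation}
The first term is the price of the lack of symmetry. It will be absorbed by the concavity of $w$.

\medskip

\noindent{\bf The second order terms.} We have $\Delta_xw=-\frac{2Ah}{\bar s}\big(1+(N-1)\frac\rho s\big)$, so that $-CS/r_1\leq\Delta_xw\leq0$. Since $\xi^{\nu/2}P(z)\geq P(\rho)-C(w+\eta)$ and $P(\rho)\geq P(\bar\rho)$, we deduce that
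$$
I_1\leq P(\bar\rho)\big(\Delta_xw+\Delta_yw\big)+C\mathcal E.
$$
Next $\frac1{|y|}\leq\frac{1+2\kappa}{\bar s}$ and, by \eqref{dw},
$$
\frac{\partial_{\bar s}w}{\bar s}+\frac{\partial_sw}s=\frac{2Ah}{\bar s}\,\sigma\gamma-\frac w{\bar s^2}\leq2\kappa\gamma-\frac w{\bar s^2}.
$$
Using $\partial_{\bar s}w\geq0$, $2\kappa N\leq1$ and $N\geq2$, we get
\begin{align*}
\Delta_xw+\Delta_yw&\leq-\big(2-2\kappa(N-1)\big)\frac{\partial_{\bar s}w}{\bar s}-(N-1)\frac w{\bar s^2}+2N\kappa\gamma\\
&\leq-\frac{\partial_{\bar s}w}{\bar s}-\frac w{\bar s^2}+2N\kappa\gamma=-\frac{2Ah\bar\rho}{\bar s^2}+2N\kappa\gamma.
\end{align*}
Hence
\begin{equation}\label{I1}
I_1\leq P(\bar\rho)\Big(-\frac{2Ah\bar\rho}{\bar s^2}+2N\kappa\gamma\Big)+C\mathcal E.
\end{equation}

\medskip

\noindent{\bf Conclusion.} By \eqref{err}, \eqref{I2}, \eqref{I3} and \eqref{I1}, the left hand side of \eqref{goal} is at most
$$
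P(\bar\rho)\Big(\big(C-2(m-1)A\big)\frac{h\bar\rho}{\bar s^2}+(C\kappa-c)\gamma\Big)+(C\kappa-c)\,\omega+C\frac S{r_1}\eta.
$$
Taking $A$ large and $\kappa$ small, we obtain \eqref{goal}.
\end{proof}

\subsection{Upper and lower bounds in \eqref{sandwich}}\label{ss:end}

We now prove Theorem \ref{th:main}. In this subsection $C$ may also depend on $R$, $S$ and $C_1$. For $t\in[t_0,T)$, set
$$
\lambda(t):=\Lambda\big(0,\|v(t,\cdot)\|_\infty\big).
$$
Since $\bar\rho/\bar s\leq2S/r_1$ and $\bar\rho\leq z_0\sqrt{\bar\xi}$, we have $w\leq C\sqrt{\bar\xi}$ in $\mathcal D_{\pm1}$.

Let $y\in\supp u(t,\cdot)$. If $|y|\geq S+h$, we apply Proposition \ref{prop:two} with $\sigma=+1$ and $|x|=S$. This gives $\bar\xi\leq\lambda(t)^2+C\sqrt{\bar\xi}$, and thus $\sqrt{\bar\xi}\leq\lambda(t)+C$. By \eqref{Lambda}, removing the shift changes $\Lambda$ by a bounded amount, so that
\begin{equation}\label{up}
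\Lambda\big(|y|,v(t,y)\big)\leq\lambda(t)+C.
\end{equation}
If $|y|<S+h$, then \eqref{up} follows directly from \eqref{Lambda}.

By Lemma \ref{lem:core}, $v^{2/\nu}$ has a bounded gradient in $\overline{B_{r_1}}$, and this ball contains $x_t$. Hence $\Lambda(0,v(t,x))\geq\lambda(t)-C$ for $|x|\leq r_1$. For $|y|\geq r_1$, we apply Proposition \ref{prop:two} with $\sigma=-1$ and $|x|=r_1$. This gives $\xi\leq\bar\xi+C\sqrt{\bar\xi}$, and thus $\sqrt{\bar\xi}\geq\sqrt\xi-C\geq\lambda(t)-C$. Using \eqref{Lambda} again, we conclude that
\begin{equation}\label{low}
\Lambda\big(|y|,v(t,y)\big)\geq\lambda(t)-C,\quad\forall y\in\R^N.
\end{equation}

Estimates \eqref{up} and \eqref{low} mean that
$$
U_{\lambda(t)-C}(|y|)\leq u(t,y)\leq U_{\lambda(t)+C}(|y|),\quad\forall y\in\R^N.
$$
It remains to identify $\lambda(t)$. The solutions starting from these three functions are ordered, and so are their blow-up times. That of the middle one is $T-t=\ell(t)^{-1/b}$. Hence $\lambda(t)-C\leq\ell(t)\leq\lambda(t)+C$, and \eqref{sandwich} follows. \qed

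\begin{rem}\label{rem:uniform}
Consider the solutions which blow up at $T=1$, and satisfy $u\leq C_0(1-t)^{-a}$ and $\supp u(t,\cdot)\subset B_{C_0\ell(t)}$ for $0\leq t<1$. For all of them we may take $R=C_0$. Then $t_0$ and $C_1$ in Lemma \ref{lem:core}, and $S$ in \eqref{S1}--\eqref{S2}, depend only on $C_0$, $N$, $m$ and $\beta$. The same is therefore true of $C$ in \eqref{sandwich}.
\end{rem}

\subsection{Data vanishing at infinity}\label{ss:general}

We now prove Theorem \ref{th:general}. For $0<\tau\leq T$ we define
$$
u_\tau(t,x):=\tau^au(T+\tau t,\tau^{-b}x),\quad-\frac T\tau\leq t<0,
$$
and we denote its pressure by $v_\tau$. By Lemma \ref{lem:rate},
\begin{equation}\label{typeI}
a^a|t|^{-a}\leq\|u_\tau(t,\cdot)\|_\infty\leq C_0|t|^{-a}.
\end{equation}

\noindent{\bf The tail is negligible.} We claim that, for some $R_1>0$,
\begin{equation}\label{tail}
\lim_{t\to T}\ \sup_{|x|\geq R_1\ell(t)}(T-t)^au(t,x)=0.
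\end{equation}
By \eqref{typeI}, $v_\tau\leq C_2$ for $-1\leq t\leq-\frac12$, with $C_2$ independent of $\tau$. Let $C_3$ be the Lipschitz constant of $g$ on $[0,C_2]$. On this time interval, consider
$$
\Theta(t,x):=\theta_0(t)+\theta_1(t)|x-x_0|^2,\qquad\theta_0(t):=\ep e^{t+1},\quad\theta_1(t):=\frac{C_2}{D^2}e^{(C_3+1)(t+1)}.
$$
We fix $D$ so large that $(2N(m-1)+4)\theta_1\leq\frac12$, and $\ep_0$ so small that $g(\theta_0)<\theta_0/2$ whenever $0<\ep\leq\ep_0$. Where $\Theta\leq C_2$ we have $g(\Theta)\leq g(\theta_0)+C_3\theta_1|x-x_0|^2$. It follows that the positive function $\Theta$ is a strict supersolution of \eqref{eq-pressure} there, so that $v_\tau$ cannot touch it from below for a first time. Moreover $\Theta>C_2$ for $|x-x_0|=D$.

As a result, if $v_\tau(-1,\cdot)<\ep$ outside $B_r$, then $v_\tau<\sqrt e\,\ep$ outside $B_{r+D}$ for $-1\leq t\leq-\frac12$. Now
$$
v_{\tau/2}(-1,x)=2^{-1-2b}\,v_\tau\big(-\tfrac12,2^bx\big),
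$$
so that $v_{\tau/2}(-1,\cdot)<\frac{\sqrt e}2\ep$ outside the ball of radius $2^{-b}(r+D)$. We start from $\tau=T$ and $\ep=\ep_0$, which is possible by Assumption \ref{ass}, and we iterate. The radii remain bounded and, since $\sqrt e<2$, the bounds tend to zero. This proves \eqref{tail}.

\medskip

\noindent{\bf Identification of the limit.} Let $\tau_n\to0$. By \eqref{typeI}, \eqref{tail} and equicontinuity, a subsequence of $u_{\tau_n}$ converges to a weak solution $u_\infty$ of \eqref{eq} on $(-\infty,0)\times\R^N$. The convergence is uniform in $x$ and locally uniform in $t$. The limit satisfies \eqref{typeI}, and it vanishes for $|x|\geq R_1|t|^{-b}$.

Hence, after enlarging $C_0$, all the solutions $\tau^au_\infty(\tau(t-1),\tau^{-b}x)$, with $\tau>0$, belong to the class of Remark \ref{rem:uniform}. They thus satisfy \eqref{sandwich} with $C$ and $t_0$ independent of $\tau$. Scaling back, we get
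$$
U_{|t|^{-b}-C\tau^{-b}}(|x|)\leq u_\infty(t,x)\leq U_{|t|^{-b}+C\tau^{-b}}(|x|)\quad\text{ for }-\tau(1-t_0)\leq t<0.
$$
Letting $\tau\to+\infty$ yields $u_\infty(-1,x)=\varphi(|x|)$. This limit does not depend on the sequence $\tau_n$, and \eqref{convergence} is proved. \qed

\section{Construction of the profile}\label{s:construction}

It remains to prove Proposition \ref{prop:profile}. The existence of a compactly supported profile is known \cite{SGKM}. We give a short shooting proof, which also provides the behaviour at the free boundary. We then turn to the monotonicity of $K$.

\subsection{Shooting and matching}

For a positive radial function, equation \eqref{eq-profile} can be written as
\begin{equation}\label{J}
J'=z^{N-1}\varphi\,\big(\varphi^{\beta-1}-\alpha_0^{\beta-1}\big),\qquad J:=-z^{N-1}(\varphi^m)'-bz^N\varphi=z^N\varphi\,(K-b),
\end{equation}
where $\alpha_0:=(a+Nb)^{a}$. For $\alpha>0$, let $\varphi$ be the solution with $\varphi(0)=\alpha$ and $\varphi'(0)=0$. It is obtained by a fixed point argument in the integral form of \eqref{J}. As long as it is positive, $\varphi(|y|)$ is smooth, and $\varphi$ and $z^{-N}J$ depend continuously on $\alpha$.

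Let $\alpha>\alpha_0$. Then $z^{-N}J$ is positive at the origin. Let $(0,z_\alpha)$ be the largest interval on which both $\varphi$ and $J$ are positive. On this interval $K>b$, that is $P'<-bz$. Hence $\varphi$ is decreasing and
\begin{equation}\label{z-alpha}
z_\alpha^2\leq z^2+\frac2bP(z),\quad\forall z\in[0,z_\alpha).
\end{equation}
In particular $z_\alpha$ is finite. Both $\varphi$ and $J$ have a limit at $z_\alpha$, and at least one of these limits is zero. We consider the disjoint sets
$$
\mathcal A:=\{\alpha>\alpha_0:\ \varphi(z_\alpha)>0\},\qquad\mathcal B:=\{\alpha>\alpha_0:\ J(z_\alpha)>0\}.
$$

\begin{lem}[Small and large heights]
The sets $\mathcal A$ and $\mathcal B$ are open and not empty.
\end{lem}

\begin{proof}
If $\alpha\in\mathcal A$ then $\varphi(z_\alpha)<\alpha_0$, because $J$ increases as long as $\varphi>\alpha_0$. Hence $J'(z_\alpha)<0$. Thus $\alpha\in\mathcal A$ if and only if $J$ takes a negative value before $\varphi$ vanishes, which is an open condition. This condition also holds for $\alpha=\alpha_0$: in that case $K(0)=b>0$, so that $\varphi<\alpha_0$ and $J<0$ for small $z>0$. Hence $\mathcal A$ is open and contains all the $\alpha>\alpha_0$ which are close to $\alpha_0$.

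Next, for $0<z_1<z_\alpha$, it follows from \eqref{J} that
\begin{equation}\label{loss}
J(z_\alpha)\geq J(z_1)-\frac{\alpha_0^{\beta-1}}N\,\varphi(z_1)\,\big(z_\alpha^N-z_1^N\big).
\end{equation}
Let $\alpha\in\mathcal B$. Taking $z_1$ close to $z_\alpha$, we make $\varphi(z_1)$ arbitrarily small while $J(z_1)$ stays away from zero. By continuous dependence on $[0,z_1]$, \eqref{z-alpha} and \eqref{loss}, all the nearby values of $\alpha$ belong to $\mathcal B$.

Last, let $\alpha$ be large and let $z_1<z_\alpha$ be such that $\varphi(z_1)=2\alpha_0$. On $(0,z_1)$ we have $-(\varphi^m)'\leq(b\alpha+\alpha^\beta)z$, and therefore
$$
\alpha^m-(2\alpha_0)^m\leq(b\alpha+\alpha^\beta)z_1^2.
$$
Since $1<\beta<m$, this shows that $z_1\to+\infty$ as $\alpha\to+\infty$. Now $J(z_1)\geq cz_1^N$ by \eqref{J}, whereas $z_\alpha^N-z_1^N=o(z_1^N)$ by \eqref{z-alpha}. By \eqref{loss}, every large $\alpha$ belongs to $\mathcal B$.
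\end{proof}

By connectedness, some $\alpha>\alpha_0$ belongs to neither set. We fix it and write $z_0:=z_\alpha$. Then $\varphi(z_0)=J(z_0)=0$, so that $(\varphi^m)'(z_0)=0$. The extension of $\varphi$ by zero is thus a weak solution of \eqref{eq-profile}.

\subsection{Regularity and monotonicity of $K$}

We know that $K>b$ on $[0,z_0)$. Integrating \eqref{J} from $z_0$ and using that $\varphi$ is decreasing, we get
$$
0<K(z)-b=\frac{J(z)}{z^N\varphi(z)}\leq\alpha_0^{\beta-1}\,\frac{z_0^N-z^N}{Nz^N}.
$$
Hence $K-b=O(z_0-z)$ near $z_0$, while $P\geq\frac b2(z_0^2-z^2)$. Let us set
$$
X:=-\frac{z\varphi'}\varphi=\frac{z^2K}{(m-1)P}.
$$
Then \eqref{J} is recast as
\begin{equation}\label{eq-K}
G:=zK'=\varphi^{\beta-1}-a-NK+X(K-b).
\end{equation}
The right hand side is bounded near $z_0$, and $K$ is smooth near $0$. Thus $K$ is Lipschitz continuous on $[0,z_0]$, with $K(z_0)=b$.

It remains to show that $G\leq0$. We have
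$$
zX'=X\Big(2+\frac GK+(m-1)X\Big),\qquad z(\varphi^{\beta-1})'=-(\beta-1)X\varphi^{\beta-1}.
$$
Differentiating \eqref{eq-K}, we therefore obtain
\begin{equation}\label{eq-G}
zG'+NG=X\Big(2-\frac bK\Big)G+XY,\qquad Y:=(K-b)\big(2+(m-1)X\big)-(\beta-1)\varphi^{\beta-1}.
\end{equation}
Assume by contradiction that $G$ is positive somewhere, and let $(z_1,z_2)\subset(0,z_0)$ be a maximal interval on which $G>0$. Then $G(z_1)=0$, including in the case $z_1=0$. Also $z_2<z_0$, since $K>b=K(z_0)$ on $[0,z_0)$. Thus $G(z_2)=0$ and $G'(z_2)\leq0$, and \eqref{eq-G} gives $Y(z_2)\leq0$.

On $(z_1,z_2)$, the positive functions $K-b$ and $X$ are increasing and $\varphi$ is decreasing. Hence $Y$ is increasing, and so it is negative on this interval. By \eqref{eq-G},
$$
(z^NG)'\leq\frac{2X}z\,z^NG\quad\text{ on }(z_1,z_2),
$$
where $X/z$ is bounded. Since $G(z_1)=0$, Gronwall's lemma yields $G\leq0$ on $(z_1,z_2)$, a contradiction. Thus $K$ is nonincreasing, and Proposition \ref{prop:profile} is proved. \qed

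\begin{thebibliography}{99}

\bibitem{Alf-Gil} {\sc M.~Alfaro and T.~Giletti}, {\em When fast diffusion and reactive growth both induce accelerating invasions}, arXiv:1809.07038 (2018).

\bibitem{And-Clu-09} {\sc B.~Andrews and J.~Clutterbuck}, {\em Time-interior gradient estimates for quasilinear parabolic equations}, Indiana Univ. Math. J., 58 (2009).

\bibitem{Caf-Vaz-99} {\sc L.~A. Caffarelli and J.~L. V\'azquez}, {\em Viscosity solutions for the porous medium equation}, in Differential Equations: La Pietra 1996, Proc. Sympos. Pure Math. 65, Amer. Math. Soc., 1999.

\bibitem{CVW-87} {\sc L.~A. Caffarelli, J.~L. V\'azquez, and N.~I. Wolanski}, {\em Lipschitz continuity of solutions and interfaces of the $N$-dimensional porous medium equation}, Indiana Univ. Math. J., 36 (1987).

\bibitem{CPE-98} {\sc C.~Cort\'azar, M.~del Pino, and M.~Elgueta}, {\em On the blow-up set for $u_t=\Delta u^m+u^m$, $m>1$}, Indiana Univ. Math. J., 47 (1998).

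\bibitem{CPE-02} {\sc C.~Cort\'azar, M.~del Pino, and M.~Elgueta}, {\em Uniqueness and stability of regional blow-up in a porous-medium equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 19 (2002).

\bibitem{DiB-83} {\sc E.~DiBenedetto}, {\em Continuity of weak solutions to a general porous medium equation}, Indiana Univ. Math. J., 32 (1983).

\bibitem{FIS-26} {\sc R.~Ferreira, R.~G. Iagar, and A.~S\'anchez}, {\em Blow-up rates and sets for a quasilinear diffusion equation with weighted source}, arXiv:2604.05101 (2026).

\bibitem{Gal-95} {\sc V.~A. Galaktionov}, {\em On asymptotic self-similar behaviour for a quasilinear heat equation: single point blow-up}, SIAM J. Math. Anal., 26 (1995).

\bibitem{Gal-book} {\sc V.~A. Galaktionov}, {\em Geometric Sturmian Theory of Nonlinear Parabolic Equations and Applications}, Chapman \& Hall/CRC, 2004.

\bibitem{Gal-Vaz-02} {\sc V.~A. Galaktionov and J.~L. V\'azquez}, {\em The problem of blow-up in nonlinear parabolic equations}, Discrete Contin. Dyn. Syst., 8 (2002).

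\bibitem{Gig-Koh-85} {\sc Y.~Giga and R.~V. Kohn}, {\em Asymptotically self-similar blow-up of semilinear heat equations}, Comm. Pure Appl. Math., 38 (1985).

\bibitem{ILS-24} {\sc R.~G. Iagar, M.~Latorre, and A.~S\'anchez}, {\em Blow-up patterns for a reaction-diffusion equation with weighted reaction in general dimension}, Adv. Differential Equations, 29 (2024).

\bibitem{Sac-83} {\sc P.~E. Sacks}, {\em Continuity of solutions of a singular parabolic equation}, Nonlinear Anal., 7 (1983).

\bibitem{SGKM} {\sc A.~A. Samarskii, V.~A. Galaktionov, S.~P. Kurdyumov, and A.~P. Mikhailov}, {\em Blow-up in Quasilinear Parabolic Equations}, de Gruyter Expositions in Mathematics 19, Walter de Gruyter, 1995 (Russian original, 1987).

\bibitem{Vaz-book} {\sc J.~L. V\'azquez}, {\em The Porous Medium Equation. Mathematical Theory}, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
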